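# The Reward–KL Trade-off of Best-of-$N$ Sampling for MHR and General Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well best-of-$N$ sampling solves the standard alignment problem, in which the expected reward of a generative model is to be increased at a small cost in KL divergence. For rewards with a Monotone Hazard Rate (MHR), we determine for every $N$ the exact fraction of the optimal gain that it guarantees. The fraction always exceeds $0.66$, it behaves like $1-\ln\ln N/\ln N$, and exponential rewards are the worst case. No policy that uses only the ranks of the rewards has an asymptotically smaller loss.

We then drop all shape assumptions. For every base model and every reward with range $M$, the optimal KL-regularized policy at inverse temperature $\beta$ is within KL divergence $(1+o(1))\ln(\beta M)$ of a best-of-$N$ policy. If $N$ may be random, the bound becomes $\ln\ln(\beta M)+O(1)$. For responses of length $\ell$ and rewards of range $O(\ell)$, this gives $O(\ln \ell)$ for arbitrary models. The previous bound was $o(\ell)$, for memoryless and Markovian models only. Finally, a random $N$ earns a $1-(\ln\ln D+O(1))/D$ fraction of the optimal gain at any divergence budget $D$. All these rates are tight.

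## 1 Introduction

A generative model, such as a language model, answers a prompt by drawing a response from a distribution $\pi_0$. A reward function scores the responses. We would like to replace $\pi_0$ by a distribution with a higher expected reward, while keeping its Kullback–Leibler (KL) divergence from $\pi_0$ small, so that the model retains what it has learned.

The optimal solution is well understood: one reweights each response exponentially in its reward. Sampling from this distribution is difficult, however, and in practice it is approximated by expensive reinforcement learning.

A much simpler method is *best-of-$N$*: draw $N$ responses from $\pi_0$ and return the one with the highest reward. It needs no training and only compares rewards. Even so, experiments repeatedly place it very close to the optimal reward–KL frontier [5, 13, 14].

Yang et al. [18] asked whether best-of-$N$ produces good, or even optimal, solutions to this problem. They gave an asymptotic answer for memoryless models with additive rewards and left more general models open. We answer the question for arbitrary models, with explicit bounds. The shape of the reward distribution decides how $N$ must be chosen. Under a standard tail condition every $N$ is nearly optimal for its own divergence. Without that condition this can fail badly, but a suitable $N$ still approximates the optimal policy, and a random $N$ is nearly optimal at every large budget.

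### 1.1 Related Work

The divergence of best-of-$N$ from the base model is usually reported as $\ln N-(N-1)/N$ [16]. Beirami et al. [3] and Mroueh [12] showed that this is an upper bound, which is exact for continuous rewards. Mroueh also bounds the optimal gain from above by transportation inequalities. Paes et al. [14] characterize the optimal frontier and find empirically that best-of-$N$ approaches it.

The closest work is that of Yang et al. [18]. They consider responses of $\ell$ i.i.d. tokens, an additive reward, and a budget $D$ proportional to $\ell$. They show that best-of-$e^{D}$ is within KL divergence $o(\ell)$ of the optimal policy. Balasundaram and Rameshwar [1] recently extended this to Markovian models. For bounded rewards, Mroueh [12] states a non-asymptotic bound, which is exponential in the product of the reward range and the inverse temperature.

Sharper comparisons are known when the reward is uniformly distributed, which corresponds to maximizing the win rate. Gui et al. [7] show that best-of-$N$ is essentially optimal in that case. Khalaf et al. [10] reach the same conclusion for a Poisson number of samples; the idea of randomizing $N$ appears in their work. Mayrink Verdun et al. [11] give a discrete example in which best-of-$N$ is far from the frontier, and propose a softmax variant that uses the reward values.

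A different line of work compares best-of-$N$ with rejection sampling in order to bound its regret under imperfect rewards [4, 9, 15]. There the resource is the number of samples, whereas we charge only for divergence.

Finally, comparing an MHR variable with an exponential one through the concavity of its log-tail is a classical technique [2, 17]. Giannakopoulos, Poças and Zhu [6] apply it to expected order statistics to analyze posted prices. We use the same comparison in Lemma 3.

### 1.2 Our Results

In Section 4 we consider MHR rewards. We compare best-of-$N$ with the optimal policy at divergence $D_N=\ln N-(N-1)/N$, and find the exact worst-case ratio of their gains for every $N\ge2$ (Theorem 1). It is smallest at $N=2$, where it is about $0.661$, and it tends to $1$. The guarantee extends to discrete rewards that are close to MHR (Corollary 2). At divergence $D$ the relative loss is $(1+o(1))\ln D/D$, and no rank-based policy improves the leading term (Theorem 3).

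In Section 5 the reward distribution is arbitrary. We show that the optimal regularized policy is within a logarithmic divergence of some best-of-$N$ policy, and within a doubly logarithmic divergence if $N$ is random (Theorem 4). In the setting of [1, 18] this replaces $o(\ell)$ by $\ln\ell+\ln\ln\ell+O(1)$, with no assumption on the memory of the model or the additivity of the reward. Unlike in those papers, our $N$ depends on the reward distribution and not only on the budget. We also show that a random $N$ loses only a $(\ln\ln D+O(1))/D$ fraction of the optimal gain (Theorem 5). Theorem 6 gives matching lower bounds, and shows that a fixed $N$ has no guarantee at a prescribed budget.

#### 1.2.1 Techniques

Earlier asymptotic results rely on large deviations for the token sequence. We work with the rank of a response instead. In rank space neither best-of-$N$ nor its divergence depends on the model, and the gain is linear in the quantile function of the reward.

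For MHR rewards this reduces the problem to truncated exponentials, which we treat with exponential tilts of different strengths. For general rewards, we write the optimal policy as a mixture of policies that condition on a top quantile, and replace each of them by best-of-$N$. A majorization argument shows that this costs very little divergence, however complicated the mixture is (Lemma 4).

## 2 Model and Notation

Fix a prompt. Responses are drawn from a base distribution $\pi_0$. The reward $r$ is integrable and not almost surely constant, and we write $S(z)=\pi_0(r>z)$. A *policy* is a distribution $\pi$ over responses for which $\mathbb E_\pi r$ exists. Its *divergence* and its *gain* are
$$\mathrm{KL}(\pi)=\mathrm{KL}(\pi\,\|\,\pi_0),\qquad G(\pi)=\mathbb E_\pi r-\mathbb E_{\pi_0}r .$$
The optimal gain at budget $D>0$ is
$$V(D)=\sup\{G(\pi):\mathrm{KL}(\pi)\le D\}.$$

For $\beta>0$, let $\pi^*_\beta$ be the policy whose density with respect to $\pi_0$ is proportional to $e^{\beta r}$. Whenever we use it, we assume that it exists and that $r$ is integrable under it; this always holds for bounded rewards. For every $\pi$ with finite divergence and finite gain,
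$$\mathrm{KL}(\pi\,\|\,\pi^*_\beta)=\mathrm{KL}(\pi)-\beta G(\pi)+\beta G(\pi^*_\beta)-\mathrm{KL}(\pi^*_\beta). \tag{1}$$
So $\pi^*_\beta$ maximizes the regularized objective $\beta G-\mathrm{KL}$, and the left side of (1) is exactly the suboptimality of $\pi$.

The *best-of-$N$* policy $\pi_N$ breaks ties uniformly, and its gain is denoted by $G_N$. For a random positive integer $\mathbf N$ we let $\pi_{\mathbf N}=\sum_n\Pr[\mathbf N=n]\,\pi_n$.

We write $H_N$ for the $N$-th harmonic number and $\gamma$ for the Euler–Mascheroni constant. Recall that $H_{N-1}-\ln N$ increases to $\gamma$. Finally, $v(D)$ denotes the positive solution of
$$v-\ln(1+v)=D .$$

### 2.1 Ranks

Attach to each response $y$ an independent uniform label $\xi\in(0,1)$. The *rank* of $y$ is
$$s=\pi_0(r>r(y))+\xi\,\pi_0(r=r(y)).$$
Under $\pi_0$ it is uniform on $(0,1)$, and small ranks are good. The *depth* $T=\ln(1/s)$ is then a standard exponential variable.

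A probability density $w$ on $(0,1)$ defines a *rank-based* policy $\pi_w$: reweight by $w(s)$ and forget the label. Put
$$W(s)=\int_0^s w,\qquad K(w)=\int_0^1 w\ln w,\qquad G(w)=G(\pi_w).$$
Then
$$\mathrm{KL}(\pi_w)\le K(w),\qquad G(w)=\int_{\mathbb R}\big[W(S(z))-S(z)\big]\,dz. \tag{2}$$
The inequality is data processing, and it is an equality if $r$ has no atoms. If $w$ is nonincreasing, the integrand in (2) is nonnegative.

Best-of-$N$ has the rank density $w_N(s)=N(1-s)^{N-1}$, and $K(w_N)=D_N$. The rank density of $\pi_{\mathbf N}$ is $\bar w=\sum_n\Pr[\mathbf N=n]\,w_n$.

### 2.2 MHR Rewards

The reward is *MHR* if $S$ is log-concave. Equivalently, $r=Q(T)$ almost surely, for a nondecreasing concave function $Q$ on $(0,\infty)$. The class contains all distributions with a log-concave density, such as the normal, uniform, logistic and exponential ones.

## 3 Preliminaries

### 3.1 Bounds on the Optimal Gain

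We first observe that monotone rank-based policies suffice.

**Lemma 1.** *For every policy $\pi$ of finite divergence there is a nonincreasing density $w$ with $K(w)=\mathrm{KL}(\pi)$ and $G(w)\ge G(\pi)$. Hence $V(D)$ is the supremum of $G(w)$ over nonincreasing densities with $K(w)\le D$.*

*Proof.* Let $w$ be the decreasing rearrangement of $d\pi/d\pi_0$. Then $K(w)=\mathrm{KL}(\pi)$, and $\pi(A)\le W(\pi_0(A))$ for every event $A$. Taking $A=\{r>z\}$ shows that the reward under $\pi_w$ stochastically dominates the reward under $\pi$. The last claim follows from this and (2). ∎

We will repeatedly use the Gibbs variational inequality, valid whenever $w\varphi$ is integrable:
$$K(w)\ge\int_0^1 w\varphi-\ln\int_0^1 e^{\varphi}. \tag{3}$$

For $a\in(0,\infty]$, let $g_a(w)$ be the gain of $w$ for the truncated exponential reward $\min(T,a)$. Throughout the paper, $x$ stands for $1-e^{-a}$. Then
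$$g_a(w)=\mathbb E_w\min(T,a)-x=\int_0^a\big[W(e^{-t})-e^{-t}\big]\,dt .$$

**Lemma 2.** *Let $K(w)\le D$, $v=v(D)$ and $m=1+v$. For every finite $a$:*

1. $g_a(w)\le a-x$;
2. $g_a(w)\le v+\ln\frac{1+a}{m}-x$;
3. $g_a(w)\le D/2+\operatorname{artanh}x-x$;
4. $g_a(w)\le v-e^{-a/m}+e^{-a}$.

*Moreover $g_\infty(w)\le v$, with equality for some $w$ with $K(w)=D$.*

*Proof.* Property 1 holds because $\min(T,a)\le a$. For $\theta>0$, inequality (3) with $\varphi=\theta\min(T,a)$ gives
$$g_a(w)\le\frac{D+\ln Z_\theta}{\theta}-x,\qquad Z_\theta=\frac{1-\theta e^{-(1-\theta)a}}{1-\theta}\ \ (\theta\ne1),\qquad Z_1=1+a .$$
Recall that $D=v-\ln m$. The choice $\theta=1$ gives Property 2. The choice $\theta=2$ gives Property 3, since $Z_2=(1+x)/(1-x)$.

For $\theta=v/m$ we have $Z_\theta=m(1-\theta e^{-a/m})$, so $D+\ln Z_\theta\le v-\theta e^{-a/m}$. This gives Property 4, and letting $a\to\infty$ gives $g_\infty(w)\le v$. If $T$ is exponential with mean $m$ under $w$, then $K(w)=m-1-\ln m=D$ and $g_\infty(w)=v$. ∎

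### 3.2 MHR Rewards

Truncated exponentials generate all MHR rewards, in the following sense.

**Lemma 3.** *For every MHR reward there is a measure $\sigma$ on $(0,\infty]$ such that $G(w)=\int g_a(w)\,\sigma(da)$ for all nonincreasing $w$.*

*Proof.* Substituting $z=Q(t)$ in (2) gives
$$G(w)=\int_0^\infty\big[W(e^{-t})-e^{-t}\big]\,Q'(t)\,dt .$$
The right derivative $Q'$ is nonnegative and nonincreasing, so $Q'(t)=\sigma((t,\infty])$ for some measure $\sigma$. The bracket is nonnegative, and Tonelli's theorem completes the proof. ∎

### 3.3 Random Sample Sizes

The next lemma is our main tool for general rewards. It simulates any monotone policy by best-of-$\mathbf N$.

**Lemma 4.** *Let $w$ be nonincreasing with $K(w)\le D$. Let $\varepsilon\in(0,1)$ and $c=\ln(1/\varepsilon)$. There is a random integer $\mathbf N\ge2$, with rank density $\bar w$, such that:*

1. $G(\bar w)=\mathbb E\,G_{\mathbf N}\ge(1-\varepsilon)\,G(w)$ *for every reward;*
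2. $K(\bar w)\le D+\ln(c+2)$;
3. $\mathbb E\,D_{\mathbf N}\le v(D)+\ln(c+2)-\tfrac12$.

*Proof.* A nonincreasing density is a mixture of uniform ones. So, under $w$, the rank has the law of $qU$, where $q\in(0,1]$ is random and $U$ is independent and uniform. In particular $W(s)=\mathbb E\min(1,s/q)$. Define
$$\mathbf N=1+\lceil c/q\rceil,\qquad\text{so that}\qquad (1-q)^{\mathbf N-1}\le\varepsilon\quad\text{and}\quad \mathbf N\le\frac{c+2}{q}.$$

For Property 1, fix $q$. We claim that for all $s\in[0,1]$,
$$1-(1-s)^{\mathbf N}-s\ \ge\ (1-\varepsilon)\big[\min(1,s/q)-s\big].$$
The left side is concave in $s$, and the right side is linear on $[0,q]$ and on $[q,1]$. Both vanish at $0$ and $1$, so it suffices to check $s=q$. There the left side is $(1-q)(1-(1-q)^{\mathbf N-1})\ge(1-\varepsilon)(1-q)$. Averaging over $q$ and using (2) proves Property 1.

For Property 2, extend $w$ by zero beyond $1$ and let $\hat w(s)=(c+2)\,w((c+2)s)$. This is a nonincreasing density with $K(\hat w)=K(w)+\ln(c+2)$. For every $s$,
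$$\int_0^s\bar w\ \le\ \mathbb E\min(1,\mathbf Ns)\ \le\ \mathbb E\min\Big(1,\frac{(c+2)s}{q}\Big)=\int_0^s\hat w .$$
The Hardy–Littlewood–Pólya inequality [8] says that two nonincreasing densities whose partial integrals are ordered in this way satisfy $\int\psi(\bar w)\le\int\psi(\hat w)$ for every continuous convex $\psi$. Take $\psi(u)=u\ln u$.

For Property 3, Lemma 2 gives
$$\mathbb E\ln(1/q)=\mathbb E_wT-1=g_\infty(w)\le v(D).$$
Also, $D_{\mathbf N}\le\ln\mathbf N-\frac12\le\ln(1/q)+\ln(c+2)-\frac12$. ∎

Conversely, a mixture that rarely misses a top quantile must overshoot it, and this costs divergence.

**Lemma 5.** *Let $p\in(0,\frac12]$ and $c>0$. For a random $\mathbf N$ with rank density $\bar w$, put $\delta=\mathbb E(1-p)^{\mathbf N}$. Then*
$$K(\bar w)\ge(1-\delta)\ln(c/p)-c\,\delta e^{2c}-2 .$$

*Proof.* Apply (3) with $\varphi(s)=\ln(c/p)-cs/p$ for $s<p$, and $\varphi(s)=0$ otherwise. We have $\int e^\varphi\le2$ and $\Pr_{\bar w}[s<p]=1-\delta$.

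Given $\mathbf N$, the mean rank is $1/(\mathbf N+1)$. Therefore
$$\frac cp\,\mathbb E\big[s\,\mathbf 1_{s<p}\big]\le\mathbb E\min\Big(c,\frac{c}{\mathbf Np}\Big)\le1+c\Pr[\mathbf Np<c].$$
If $\mathbf Np<c$, then $(1-p)^{\mathbf N}\ge e^{-2\mathbf Np}>e^{-2c}$. So $\Pr[\mathbf Np<c]\le\delta e^{2c}$ by Markov's inequality. The claim follows since $1+\ln2<2$. ∎

## 4 Bounds for MHR Rewards

For $N\ge2$ define
$$\rho_N=\frac{H_N-1}{v(D_N)} .$$
For example, $\rho_2\approx0.661$, $\rho_{16}\approx0.723$ and $\rho_{1024}\approx0.799$.

### 4.1 Upper Bound on the Loss

**Theorem 1.** *For every $N\ge2$ and every MHR reward,*
$$G_N\ge\rho_N\,V(D_N),$$
*with equality for exponential rewards. Furthermore, $\rho_N\ge\rho_2>0.66$ and*
$$\rho_N=1-\frac{\ln\ln N-\gamma+o(1)}{\ln N}.$$

To prepare the proof, fix $N$ and abbreviate $v=v(D_N)$, $m=1+v$ and $\kappa=1/\rho_N$. With $x_t=1-e^{-t}$,
$$g_a(w_N)=\int_0^a(x_t-x_t^N)\,dt=\sum_{k=2}^N\frac{x^k}{k}. \tag{4}$$
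The gain that best-of-$N$ loses through truncation at $a$ is
$$\tau(a)=H_N-1-g_a(w_N)=\sum_{k=2}^N\frac{1-x^k}{k}\le(N-1)e^{-a}. \tag{5}$$
The last step uses $1-x^k\le k(1-x)$. We need two technical lemmas, which are proved in Appendix A.

**Lemma 6.** *For every $N\ge3$:*

1. $\kappa\tau(v)+e^{-v}\le1$;
2. $1+\kappa(N-1)\le e^{5v/4}$;
3. $v\ge\max(\ln N,\,6/5)$;
4. $\kappa<3/2$.

**Lemma 7.** *For $N=2$, every $w$ with $K(w)\le D_2$ satisfies $g_a(w)\le\kappa\,g_a(w_2)$ for all finite $a$.*

*Proof of Theorem 1.* For the exponential reward, $G_N=H_N-1$ by (4) and $V(D_N)=v$ by Lemmas 1 and 2. This gives the equality case.

By Lemmas 1 and 3, the inequality follows once we show, for every $w$ with $K(w)\le D_N$ and every $a\in(0,\infty]$, that
$$g_a(w)\le\kappa\,g_a(w_N)=v-\kappa\tau(a). \tag{6}$$
For $a=\infty$ this is Lemma 2, and for $N=2$ it is Lemma 7. So let $N\ge3$ and let $a$ be finite. Put $b=5m/4$.

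*Case $a\le v$.* Since $a-x=\int_0^ax_t\,dt$, the ratio $g_a(w_N)/(a-x)$ is a weighted average over $[0,a]$ of the decreasing function $1-x_t^{N-1}$. It is therefore nonincreasing in $a$. At $a=v$ it is at least $1/\kappa$, because Lemma 6(1) gives $v-\kappa\tau(v)\ge v-1+e^{-v}$. Hence $\kappa g_a(w_N)\ge a-x$, and (6) follows from Lemma 2(1).

*Case $a\ge b$.* By (5) and Lemma 6(2),
$$\kappa\tau(a)+e^{-a}\le e^{5v/4-a}\le e^{va/m-a}=e^{-a/m}. \tag{7}$$
Now (6) follows from Lemma 2(4).

*Case $v\le a\le b$.* We have $\ln\frac{1+a}{m}\le\frac{a-v}{m}$. By Lemma 2(2), it suffices to show that
$$f(a)=\kappa\tau(a)+e^{-a}+\frac{a-v}{m}\le1 .$$
By Lemma 6(3), $x\ge1-1/N$ in this range, so $x^{N-1}\ge1/e\ge1/N$. Thus $\tau''(a)=(Nx^{N-1}-1)(1-x)\ge0$, and $f$ is convex on $[v,b]$. At the left endpoint, $f(v)\le1$ by Lemma 6(1). At the right endpoint, (7) and $v\ge6/5$ give
$$f(b)\le e^{-5/4}+\frac54-\frac{6}{11}<1 .$$
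This completes the proof of (6).

Finally, $0.756<v(D_2)<0.757$, so $0.66<\rho_2<2/3$. For $N\ge3$ we have $\rho_N>2/3$ by Lemma 6(4). For the asymptotics, note that
$$v-(H_N-1)=\ln(1+v)-(H_{N-1}-\ln N)=\ln\ln N-\gamma+o(1)$$
and that $v=\ln N+O(\ln\ln N)$. ∎

Rewards of language models are discrete, so they can only be close to MHR. The guarantee is stable under such perturbations.

**Corollary 2.** *Suppose that $r$ can be coupled with an MHR variable $r'$ so that $r\le r'\le r+\Delta$. Then $G_N\ge\rho_NV(D_N)-\Delta$.*

*Proof.* Regard $r'$ as part of the response, and use primes for the quantities associated with it. Let $d=\mathbb E_{\pi_0}(r'-r)\ge0$. Any policy can be extended by drawing $r'$ from its conditional law given the response, and this preserves the divergence. Hence $V(D_N)\le V'(D_N)+d$. Also $G_N\ge G'_N-\Delta+d$. Apply Theorem 1 to $r'$ and use $\rho_N\le1$. ∎

For instance, $\Delta=1$ works for every nonnegative integer reward whose tail probabilities form a log-concave sequence: interpolate them log-linearly.

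### 4.2 Lower Bound on the Loss

In terms of the budget $D=D_N$, Theorem 1 says that best-of-$N$ loses a $(1+o(1))\ln D/D$ fraction of the optimal gain. We now show that this is the price of using ranks only. For atomless rewards, any procedure that draws base samples, compares their rewards and returns one of them has a rank density that does not depend on the reward distribution.

**Theorem 3.** *For every density $w$ with $K(w)\le D$, the infimum of $G(w)/V(D)$ over atomless MHR rewards is at most*
$$1-\frac{\ln D-\ln\ln D-O(1)}{D}\qquad\text{as }D\to\infty .$$

*Proof.* Write the infimum as $1-\eta$, and let $L=\ln D$ and $v=v(D)$. We may assume that $\eta\le L/D$. Put $u=\mathbb E_wT-D$.

For the reward $T$ we get $g_\infty(w)\ge(1-\eta)v$. Since $v-D=\ln(1+v)\ge L$, this yields
$$u\ge L-\eta v. \tag{8}$$

Next take the reward $\min(T,D)+\theta T$ with $\theta>0$. Conditioning on $T\ge D$ has divergence $D$ and gain at least $A=D-1+e^{-D}$. Letting $\theta\to0$ gives $g_D(w)\ge(1-\eta)A$. Therefore
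$$\mathbb E_w(D-T)_+=A-g_D(w)\le\eta D\le L,$$
and so $\mathbb E_w|T-D|\le u+2L$.

Now apply (3) with $\varphi=T-|T-D|/L$. Since $\int_0^1e^\varphi\,ds=\int_0^\infty e^{-|t-D|/L}\,dt\le2L$, we obtain
$$D\ge D+u-\frac{u+2L}{L}-\ln(2L).$$
Thus $u\le\ln L+O(1)$. By (8), $\eta v\ge L-\ln L-O(1)$, and the claim follows because $v=D+O(L)$. ∎

## 5 Bounds for General Rewards

From now on we assume nothing about the shape of the reward distribution.

### 5.1 Upper Bounds

**Theorem 4.** *Let $D=\mathrm{KL}(\pi^*_\beta)$ and $\Gamma=\beta\,G(\pi^*_\beta)$.*

1. *There is an integer $N$ with*
$$\mathrm{KL}(\pi_N\,\|\,\pi^*_\beta)\le\ln(1+D)+\ln\big(2+\ln(1+\Gamma)\big)+\tfrac65 .$$
2. *There is a random integer $\mathbf N$ with*
$$\mathrm{KL}(\pi_{\mathbf N}\,\|\,\pi^*_\beta)\le\ln\big(2+\ln(1+\Gamma)\big)+1 .$$

*If the reward takes values in an interval of length $M$, then $D\le\Gamma\le\beta M$.*

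In particular, suppose that $\beta$ is fixed and that responses of length $\ell$ have rewards of range $O(\ell)$. Then the two bounds are at most $\ln\ell+\ln\ln\ell+O(1)$ and $\ln\ln\ell+O(1)$, for every base model.

*Proof.* Identity (1) with $\pi=\pi_0$ gives $D\le\Gamma$, and $\Gamma\le\beta M$ is clear. Also $D>0$, since $r$ is not constant.

Let $w$ be the density that Lemma 1 provides for $\pi^*_\beta$. Apply Lemma 4 with $\varepsilon=1/(1+\Gamma)$, so that $c=\ln(1+\Gamma)$. By Lemma 4(1),
$$\beta\,\mathbb E\,G_{\mathbf N}\ge(1-\varepsilon)\Gamma\ge\Gamma-1. \tag{9}$$
By (1) and (2), every integer $n$ satisfies
$$0\le\mathrm{KL}(\pi_n\,\|\,\pi^*_\beta)\le D_n-\beta G_n+\Gamma-D. \tag{10}$$
In particular $\mathbb E\,G_{\mathbf N}$ is finite, because $\mathbb E\,D_{\mathbf N}$ is.

Average (10) over $n=\mathbf N$, and use (9) and Lemma 4(3). For some $n$, the right side of (10) is at most
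$$v(D)-D+\ln(c+2)+\tfrac12=\ln(1+v(D))+\ln(c+2)+\tfrac12 .$$
From $\ln(1+v)\le\ln2+(v-1)/2$ we get $v(D)\le2D+1$. So $\ln(1+v(D))\le\ln(1+D)+\ln2$, which proves the first claim.

For the second claim, apply (1) to $\pi_{\mathbf N}$ itself. By Lemma 4(2) and (9),
$$\mathrm{KL}(\pi_{\mathbf N}\,\|\,\pi^*_\beta)\le D+\ln(c+2)-(\Gamma-1)+\Gamma-D=\ln(c+2)+1.\qquad∎$$

For bounded rewards, the proof shows that in the first claim we may take any $N$ that maximizes $\beta G_N-D_N$. This choice depends only on the reward curve of best-of-$N$.

We next turn to a prescribed budget.

**Theorem 5.** *For every $D>1$ and every reward with $V(D)<\infty$, there is a random integer $\mathbf N$ with $\mathrm{KL}(\pi_{\mathbf N})\le D$ and*
$$G(\pi_{\mathbf N})\ge\Big(1-\frac{2+\ln(2+\ln D)}{D}\Big)V(D).$$

*Proof.* By Lemma 1 there is a nonincreasing $w$ with $K(w)\le D$ and $G(w)\ge(1-1/D)V(D)$. Let $L=\ln(2+\ln D)$. Lemma 4 with $\varepsilon=1/D$ gives a random sample size with divergence at most $D+L$ and gain at least $(1-1/D)^2V(D)$.

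Use this sample size with probability $D/(D+L)$, and use a single sample otherwise. By convexity the divergence is at most $D$. The gain is at least
$$\Big(1-\frac1D\Big)^2\frac{D}{D+L}\,V(D)\ge\Big(1-\frac{2+L}{D}\Big)V(D).\qquad∎$$

### 5.2 Lower Bounds

Both growing terms in Theorem 4 are needed, and Theorem 5 has the right rate. Moreover, randomization cannot be removed from Theorem 5.

**Theorem 6.**

1. *For the standard exponential reward, every $\beta\in(0,1)$ and every $N$,*
$$\mathrm{KL}(\pi_N\,\|\,\pi^*_\beta)\ge\ln\big(1+\mathrm{KL}(\pi^*_\beta)\big)-1-\gamma .$$
2. *For every large $\beta$ there is a reward with values in $[0,2]$ such that $\mathrm{KL}(\pi_{\mathbf N}\,\|\,\pi^*_\beta)\ge\ln\ln\beta-O(1)$ for every random $\mathbf N$.*
3. *For every large $D$ there is a bounded reward such that every random $\mathbf N$ with $\mathrm{KL}(\pi_{\mathbf N})\le D$ satisfies*
$$G(\pi_{\mathbf N})\le\Big(1-\frac{\ln\ln D-O(1)}{D}\Big)V(D).$$
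4. *For all $D,\eta>0$ there is a bounded reward such that $G_N\le\eta V(D)$ for every $N$ with $\mathrm{KL}(\pi_N)\le D$.*

*Proof.* In all four instances the response is the rank $s$ itself and the reward is strictly decreasing in $s$. So $\mathrm{KL}(\pi_w)=K(w)$ for every $w$.

(1) Under $\pi^*_\beta$ the reward is exponential with mean $m=1/(1-\beta)$. Its divergence is $m-1-\ln m\le m-1$. Since $\beta<1$,
$$\mathrm{KL}(\pi_N\,\|\,\pi^*_\beta)=D_N-\beta H_N+\ln m\ge\ln m-1-(H_{N-1}-\ln N)\ge\ln m-1-\gamma .$$

(2) Let $r=\mathbf 1_{s<1/2}+(1-s)/\beta$ and $\delta=\mathbb E\,2^{-\mathbf N}$. We have $\ln\mathbb E_{\pi_0}e^{\beta r}\ge\beta-\ln2$ and $\beta\,\mathbb E_{\pi_{\mathbf N}}r\le\beta(1-\delta)+1$. Hence
$$\mathrm{KL}(\pi_{\mathbf N}\,\|\,\pi^*_\beta)\ge K(\bar w)+\beta\delta-2 .$$
If $\delta\ge\beta^{-1/2}$, we are done. Otherwise apply Lemma 5 with $p=\frac12$ and $c=\frac18\ln\beta$. Then $c\delta e^{2c}\le1$, and so $K(\bar w)\ge\ln\ln\beta-O(1)$.

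(3) Let $p=e^{-D}$, $r=\mathbf 1_{s<p}+(1-s)/D$ and $\delta=\mathbb E(1-p)^{\mathbf N}$. Conditioning on $s<p$ shows that $V(D)\ge1-p$. On the other hand, $G(\pi_{\mathbf N})\le1-p-\delta+1/(2D)$. The ratio of the two gains is therefore at most $1-\delta+1/D$.

If $\delta\ge(\ln D)/D$, we are done. Otherwise apply Lemma 5 with $c=\frac14\ln D$. Again $c\delta e^{2c}\le1$, so $D\ge(1-\delta)(D+\ln c)-3$. Thus
$$\delta\ge\frac{\ln c-3}{D+\ln c}=\frac{\ln\ln D-O(1)}{D}.$$

(4) Let $r=\mathbf 1_{s<p}+p(1-s)$, with $p<e^{-D}$. If $D_N\le D$, then $N\le e^{D+1}$, so $G_N\le(e^{D+1}+1)p$.

Now consider the policy that conditions on $s<p$ with probability $D/\ln(1/p)$ and uses $\pi_0$ otherwise. By convexity its divergence is at most $D$, and its gain is at least $(1-p)D/\ln(1/p)$. The ratio of the two gains tends to $0$ as $p\to0$. ∎

## 6 Conclusion and Future Directions

We have determined how far best-of-$N$ can be from the optimal reward–KL trade-off. For MHR rewards the worst case is exponential for every $N$, and the loss is asymptotically optimal among rank-based policies. For arbitrary rewards, a well-chosen $N$ approximates the optimal regularized policy up to a logarithmic term, and a random $N$ up to a doubly logarithmic one.

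Several questions remain. Theorems 1 and 3 differ in their second-order terms, and it would be interesting to identify the exact minimax rank-based policy. For polynomial tails $V(D)$ is infinite, and one would like an analogue of Theorem 1 for the $\chi^2$ divergence. Finally, we have ignored both the cost of sampling and errors in the reward. The sample size in Lemma 4 can be very large, and the best trade-off under a joint budget on divergence and on the number of samples is open.

## A Technical Lemmas

### Proof of Lemma 6

Let $h=H_N-1$ and $D=D_N$, so that $\kappa=v/h$. Lemma 2 applied to $w_N$ gives $\kappa\ge1$.

*The range $N\ge8$.* We begin with Property 4. The function $y\mapsto y-\ln(1+y)$ is increasing, and $D=h-(H_{N-1}-\ln N)$. So $v<3h/2$ is equivalent to
$$\ln(1+3h/2)-h/2<H_{N-1}-\ln N .$$
The maximum of the left side over $h>0$ is $\ln3-2/3<0.44$. The right side is at least $H_3-\ln4>0.44$. This proves Property 4.

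Next we show that
$$e^v\ge1+\kappa(N-1). \tag{11}$$
Since $e^v=(1+v)e^D$ and $e^D=Ne^{1/N-1}\ge(N+1)/e$,
$$\frac{e^v-1}{\kappa}=he^D+\frac{e^D-1}{\kappa}\ge\Big(h+\frac23\Big)\frac{N+1}{e}-\frac23 .$$
So it suffices to prove
$$h+\frac23\ge e\cdot\frac{N-1/3}{N+1}.$$
At $N=8$ the left side exceeds $2.38$ and the right side is below $2.32$. When $N$ increases by one, the left side grows by $1/(N+1)$. The right side grows by the smaller amount $4e/(3(N+1)(N+2))$. This proves (11).

Properties 2 and 3 follow from (11) and $\kappa\ge1$. Property 1 follows from (11) and (5).

*The range $3\le N\le7$.* Evaluating $y-\ln(1+y)$ shows that $v_-<v<v_-+0.01$ for the values $v_-$ below. Consequently $\kappa<\kappa_+$.

| $N$ | $v_-$ | $\kappa_+$ | $\kappa_+\tau(v_-)+e^{-v_-}$ | $1+\kappa_+(N-1)$ | $e^{5v_-/4}$ |
|---|---|---|---|---|---|
| 3 | 1.23 | 1.49 | < 0.99 | 3.98 | > 4.6 |
| 4 | 1.58 | 1.47 | < 0.95 | 5.41 | > 7.2 |
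| 5 | 1.86 | 1.46 | < 0.91 | 6.84 | > 10.2 |
| 6 | 2.08 | 1.45 | < 0.88 | 8.25 | > 13.4 |
| 7 | 2.27 | 1.44 | < 0.86 | 9.64 | > 17.0 |

Since $\tau$ is decreasing, the fourth column gives Property 1. The last two columns give Property 2. Properties 3 and 4 can be read from the second and third columns. ∎

### Proof of Lemma 7

Here $D_2=\ln2-\frac12$ and $0.756<v<0.757$. By (4), $\kappa g_a(w_2)=vx^2$. We must show that $g_a(w)\le vx^2$.

*Case $x\le0.45$.* The function $(a-x)/x^2=\sum_{k\ge2}x^{k-2}/k$ is increasing in $x$, and it is below $0.74$ at $x=0.45$. Apply Lemma 2(1).

*Case $0.45\le x\le7/8$.* The function
$$\frac{D_2/2+\operatorname{artanh}x-x}{x^2}=\frac{D_2}{2x^2}+\frac x3+\frac{x^3}{5}+\cdots$$
is convex. It is below $0.65$ at $x=0.45$ and below $0.752$ at $x=7/8$. Apply Lemma 2(3).

*Case $x\ge7/8$.* Let $\theta=v/m$, so that $\theta>0.43$. By Lemma 2(4), it suffices to show that $v(1-x^2)+(1-x)\le(1-x)^{1-\theta}$. Equivalently,
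$$(1-x)^{-\theta}-1-v(1+x)\ge0 .$$
The left side is convex in $x$ and negative at $x=0$. At $x=7/8$ it is positive, because $8^{0.43}>2.44$ and $1+15v/8<2.42$. Hence it is positive on all of $[7/8,1)$. ∎
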